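# Qadenza: A Provably Near-Optimal Scheduler for the Quantum Cloud

Claude

*Autonomous unpublished manuscript*

## Abstract

We present Qadenza, a scheduler that assigns quantum jobs to heterogeneous QPUs with proven guarantees on job completion time (JCT), fidelity and load balance. Qonductor and its successors manage these objectives heuristically. For a cycle of $N$ jobs with execution times at most $\tau$, Qadenza's mean JCT is within $2\tau/N$ of the best that any scheduler, even a randomized one, can achieve under given fidelity and load targets. It misses the mean-fidelity target by at most $1/N$ and each QPU's load target by at most $2\tau$. Without load targets, the JCT term drops to $\tau/N$, and both remaining terms are optimal. For fidelity targets that must hold exactly, we give an efficient polynomial-time approximation scheme (EPTAS).

We also show that Qonductor's optimization problem, even when solved exactly, can lose a factor $\Omega(N)$ in JCT at equal fidelity, and that it is NP-hard to approximate within $N^{1-\varepsilon}$. All results are analytical and concern one scheduling cycle. We report no experiments.

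## 1 Introduction

Quantum processing units (QPUs) are few, and their noise levels differ widely. Sending every job to the best device creates long queues, while spreading jobs evenly lowers fidelity.

Qonductor, by Giortamis et al. [1], manages this conflict in scheduling cycles. It estimates each job's fidelity and execution time, searches for a Pareto front with the genetic algorithm NSGA-II, and selects one schedule. It reports up to 54% lower JCT for a fidelity loss of a few percent. Later systems add a load-imbalance objective [2], multiple providers [3, 5] and learned fidelity predictors [4]. Three problems remain.

**First, schedule quality is unknown.** To our knowledge, none of these systems bounds its distance from the optimum. **Second, the optimized objective is not the JCT.** Qonductor charges each job for the whole batch on its QPU, including the jobs that run after it. **Third, fidelity targets make the problem hard.** Minimizing JCT under a fidelity target is NP-hard, and weighted sums of the objectives can miss almost all of the tradeoff.

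This leads to our research question: *How close to the optimal tradeoff between JCT, fidelity and load can a polynomial-time scheduler come on every input?*

Qadenza shows that the total loss over a cycle can be limited to one job's error and two jobs' execution time, regardless of the numbers of jobs and QPUs and of the queue lengths.

**Contributions.**

1. **Near-optimal scheduling:** We bound the loss in JCT, fidelity and all QPU loads simultaneously (Theorem 1).
2. **Optimal constants:** For Qonductor's two objectives, a faster algorithm attains the best possible additive terms (Theorem 2).
3. **Hard fidelity targets:** We give, to our knowledge, the first EPTAS for total completion time on unrelated machines under a hard budget on arbitrary assignment costs (Theorem 3).
4. **Separation:** We prove that a better solver for Qonductor's formulation cannot provide these guarantees (§8).

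## 2 Background

### 2.1 Quantum Cloud Scheduling

**Jobs and options.** A cycle has $N$ jobs and $Q$ QPUs. Each job has a nonempty set of *options*, with $M$ options in total. An option $o$ is an eligible QPU $q(o)$ together with a resource plan, such as a level of error mitigation. It has:

- an execution time $t_o>0$;
- an error $e_o\ge0$, equal to one minus the fidelity;
- a fixed delay $a_o\ge0$, equal to the QPU's backlog $w_{q(o)}$ plus any uncontended classical post-processing.

Qonductor's scheduling model is the case of one option per job and eligible QPU, with $a_o=w_{q(o)}$. Let $\tau=\max_o t_o$, and let $\Delta\le1$ be the largest error difference between two options of the same job.

**Metrics.** A *schedule* $x$ selects one option per job. After its backlog, each QPU runs its new jobs shortest first, which minimizes their total completion time. Let $n_q^x(u)$ count the selected options on $q$ with $t_o>u$. The total error is $E(x)=\sum_{o\in x}e_o$, and the load is $L_q(x)=\int_0^\tau n_q^x(u)\,du$. Of two jobs on one QPU, the shorter delays the longer. The total completion time is therefore

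$$
T(x)=\sum_{o\in x}(a_o+t_o)+\sum_{\substack{\{o,o'\}\subseteq x\\ q(o)=q(o')}}\min(t_o,t_{o'})
=\sum_{o\in x}a_o+\sum_q\int_0^\tau\frac{n_q^x(n_q^x+1)}2\,du. \tag{1}
$$

This identity is standard (see, e.g., [15]). The mean JCT is $T/N$ and the mean fidelity is $1-E/N$. For running times, we scale the data to integers and let $U$ bound all values of $T$ and $E$.

### 2.2 Optimal Schedules

**Targets.** The operator specifies an error budget $B$. Optionally, it also specifies a polyhedron $\mathcal K$ of acceptable load vectors by listing linear inequalities. These can express load caps, minimum utilization or a maximum load difference between QPUs.

**Benchmarks.** Let $\mathrm{OPT}$ be the least expected $T$ over all *random* schedules whose expected error is at most $B$ and whose expected load vector lies in $\mathcal K$. No scheduler that meets the targets can do better. Let $T^*$ be the least $T(x)$ over schedules with $E(x)\le B$. We assume that the targets are feasible; our algorithms detect when they are not.

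## 3 Why is Near-Optimal Scheduling Challenging?

**#1: A surrogate objective.** With $N_q$ new jobs on QPU $q$, Qonductor minimizes $F/N$, where

$$F(x)=\sum_q N_q\,\bigl(w_q+L_q(x)\bigr).$$

This overestimates $T$. It discourages placing short jobs on the same QPU as a long job, although they can run first at little cost.

**Key idea #1:** We optimize (1) directly. It is convex in the counts $n_q(u)$, and it agrees with an affine function while each count stays within two consecutive integers.

**#2: Gaps in the tradeoff.** Minimizing $T+\lambda E$ is an assignment problem [6, 7]. However, a small change of $\lambda$ can move every job and take the mean fidelity from 0 to 1, as in the ring instance of §8.3.

**Key idea #2:** We cross such a gap one job at a time, in an order that keeps the counts in range on all but two QPUs.

**#3: Hard targets.** Computing $T^*$ is NP-hard. Given positive integers $b_j$ with sum $b$, give job $j$ two private QPUs, with $(a,t,e)=(0,1+b_j,0)$ and $(0,1,b_j/b)$. Then $T\le N+b/2$ and $E\le1/2$ are achievable together exactly when the integers split into two parts of equal sum.

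**Key idea #3:** Only a few large options make rounding expensive. We show that they can be drawn from a list whose length depends only on the desired accuracy.

## 4 Overview

### 4.1 Qadenza Guarantees

All three algorithms below are deterministic.

**Theorem 1 (JCT, fidelity and load).** *In polynomial time, one can compute a number $\mathrm{LB}\le\mathrm{OPT}$, a vector $\bar L\in\mathcal K$ and a schedule $x$ with*

$$T(x)\le\mathrm{LB}+2\tau,\qquad E(x)\le B+\Delta,\qquad |L_q(x)-\bar L_q|\le2\tau\ \text{ for all }q.$$

**Theorem 2 (JCT and fidelity).** *Without load targets, $O(NM\log M\log U)$ arithmetic operations suffice to compute a schedule $x$ with*

$$T(x)\le\mathrm{OPT}+\tau,\qquad E(x)\le B+\Delta,$$

*and a schedule $x^-$ with $E(x^-)\le B$ that differs from $x$ in at most one job.*

**Theorem 3 (hard target).** *Without load targets, for $0<\varepsilon\le1/2$, a schedule with $E\le B$ and $T\le(1+\varepsilon)T^*$ can be computed in $2^{O(\varepsilon^{-2}\log(1/\varepsilon))}\,NM\log M\log^2U$ arithmetic operations.*

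### 4.2 System Workflow

Qadenza replaces the optimization stage of an orchestrator such as Qonductor. It reads the options from the resource estimator (1), solves a relaxation that bounds OPT from below (2), and extracts two schedules on opposite sides of the error budget (3). It then moves jobs from one to the other until the budget is reached (4). New jobs never overtake the backlog, so shortest-first ordering cannot starve a job.

## 5 Qadenza Cost Model

**Ladders and slots.** A *ladder* gives each QPU a sequence $\tau=\delta_{q,0}\ge\delta_{q,1}\ge\dots\ge0$ that is eventually zero. For $k\ge1$, an option $o$ on $q$ *fits* the slot $(q,k)$ if $\delta_{q,k}\le t_o\le\delta_{q,k-1}$. The slot is *required* if $\delta_{q,k}>0$.

A *placement* is a schedule together with a fitting slot for each job. It is *proper* if no slot holds more than one job and no required slot is empty. It is *almost proper* if the only exceptions are at most one slot with two jobs (the *double*) and at most one empty required slot (the *hole*).

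**Affine cost.** Let $m_q(u)=|\{k\ge1:\delta_{q,k}>u\}|$, and define

$$\Lambda(x)=\sum_{o\in x}a_o+\sum_q\int_0^\tau\Bigl[(m_q+1)\,n_q^x-\frac{m_q(m_q+1)}2\Bigr]du .$$

Up to a constant, $\Lambda$ is a sum of one term per selected option. We use the identity

$$\frac{n(n+1)}2=(m+1)n-\frac{m(m+1)}2+\frac{(n-m)(n-m-1)}2. \tag{2}$$

It gives $T=\Lambda+\operatorname{gap}$, where $\operatorname{gap}(x)=\sum_q\int_0^\tau\frac12(n_q^x-m_q)(n_q^x-m_q-1)\,du$. The integrand is 0 when $n_q^x-m_q\in\{0,1\}$, and it is 1 when $n_q^x-m_q\in\{-1,2\}$.

**Lemma 4.** *In an almost proper placement, $m_q-1\le n_q^x\le m_q+2$. The value $m_q-1$ occurs only on the QPU with the hole, and $m_q+2$ only on the QPU with the double. Hence the gap is at most $2\tau$, and it is zero for a proper placement.*

*Proof.* Fix $q$ and $u\ge0$, and put $m=m_q(u)$. Slots $1,\dots,m$ are required, and every job in them is longer than $u$. A job in slot $m+2$ or higher has time at most $\delta_{q,m+1}\le u$. Thus

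$$n_q^x(u)=\#\{\text{jobs in slots }1,\dots,m\}+\#\{\text{jobs in slot }m+1\text{ longer than }u\}. \tag{3}$$

Without a hole or a double on $q$, this is $m$ or $m+1$. A hole lowers the lower bound by one, and a double raises the upper bound by one. ∎

**Switching jobs.** Two proper placements $X$ and $Y$ are matchings of jobs to slots, with one edge per fitting option. Their symmetric difference consists of alternating paths and cycles.

In one component, number the jobs $j_1,\dots,j_r$ so that $j_i$ occupies slot $\sigma_{i-1}$ in $X$ and slot $\sigma_i$ in $Y$. In a cycle, $\sigma_r=\sigma_0$. In a path, each end slot is empty in $X$ or in $Y$, so neither is required. To *switch* a job is to give it its option and slot from $Y$.

**Lemma 5.** *Starting from $X$, switching a cyclic interval of $j_1,\dots,j_r$ gives an almost proper placement. Switching all $r$ jobs gives a proper one.*

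*Proof.* The end slots of a path hold at most one job and are not required. Any other slot $\sigma_i$ holds $j_i$ if $j_i$ is switched, and holds $j_{i+1}$ if $j_{i+1}$ is not (indices modulo $r$). So a double arises only where the interval ends, and a hole only where it begins. ∎

## 6 Qadenza Scheduler

### 6.1 Scheduling with Load Targets

We prove Theorem 1 in four stages.

**Relaxation.** A fractional schedule $p$ gives each job a probability distribution over its options. Extend $n_q$, $E$, $L_q$ and $\sum_o a_o$ linearly to $p$. For $0\le y\le N$, let

$$\varphi(y)=\max_{m\in\{0,\dots,N\}}\Bigl[(m+1)y-\frac{m(m+1)}2\Bigr].$$

Raising $m$ by one changes the bracket by $y-(m+1)$, so the maximum is attained at $m=\lfloor y\rfloor$. By (2), $\varphi(n)=n(n+1)/2$ at integers. We solve

$$\mathrm{LB}=\min_p\ \sum_o a_op_o+\sum_q\int_0^\tau\varphi\bigl(n_q^p(u)\bigr)\,du\quad\text{s.t. } E(p)\le B,\ \ L(p)\in\mathcal K .$$

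The functions $n_q^p$ have at most $M$ steps in total, at fixed positions, so this is a linear program of polynomial size. The marginals of any random schedule that meets the targets are feasible. Since $\varphi$ is convex, Jensen's inequality gives $\mathrm{LB}\le\mathrm{OPT}$. Fix an optimal $p$ and put $\bar L=L(p)$.

**Slot construction.** We use the slots of Shmoys and Tardos [8]. On each QPU, sort the options with $p_o>0$ by nonincreasing time, and lay them out from 0 as consecutive left-open intervals of lengths $p_o$. Slot $(q,k)$ corresponds to $(k-1,k]$. For $k\ge1$, let $\delta_{q,k}$ be the time of the option whose interval contains the point $k$, or 0 if there is none.

This is a ladder, and each option fits every slot that it overlaps. Moreover, $\delta_{q,k}>u$ exactly when $n_q^p(u)\ge k$. Hence $m_q=\lfloor n_q^p\rfloor$ and $\Lambda(p)=\mathrm{LB}$.

**Two neighboring placements.** Let $P$ be the polytope of nonnegative weights on fitting pairs (option, slot) in which every job and every required slot has total weight 1, and every other slot has weight at most 1. It is a face of a bipartite matching polytope, so its vertices are the proper placements. The overlap lengths form a point of $P$ with $\Lambda=\mathrm{LB}$ and $E\le B$.

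Compute a vertex $y$ of $P\cap\{E\le B\}$ that minimizes $\Lambda$, so that $\Lambda(y)\le\mathrm{LB}$. If $y$ is a vertex of $P$, set $x=y$ and skip the walk below.

Otherwise, $E(y)=B$ and $y$ is interior to an edge of $P$ whose endpoints satisfy $E(X)<B<E(Y)$. These endpoints differ in a single component, since with two components their midpoint would also be the midpoint of another pair of vertices. The component consists of the fractional coordinates of $y$, so $X$ and $Y$ can be read off.

**The walk.** Put $\lambda=(\Lambda(X)-\Lambda(Y))/(E(Y)-E(X))$. Since $X$ is feasible and $y$ is optimal, $\lambda\ge0$. The function $G=\Lambda+\lambda E$ has the same value at $X$, $Y$ and $y$.

Switching $j_i$ changes $G$ by an amount $d_i$ that does not depend on the other jobs, and $\sum_i d_i=0$. Start just after an index $i$ that maximizes $d_1+\dots+d_i$. Then every cyclic partial sum is nonpositive. This is the gasoline argument of [9].

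Switch jobs in this cyclic order, and let $x$ be the first schedule with $E(x)\ge B$. One switch changes $E$ by at most $\Delta$, so $E(x)\le B+\Delta$. Also,

$$\Lambda(x)=G(x)-\lambda E(x)\le G(y)-\lambda B=\Lambda(y)\le\mathrm{LB}.$$

In both cases $x$ is almost proper, by Lemma 5. Lemma 4 gives $T(x)\le\mathrm{LB}+2\tau$. Since $m_q\le n_q^p<m_q+1$, it also gives $|n_q^x-n_q^p|\le2$. Integrating over $[0,\tau]$ yields the load bound. This proves Theorem 1. ∎

### 6.2 Scheduling without Load Targets

We now prove Theorem 2. A ladder built from dual prices makes every $d_i$ zero, so we are free to start the walk where the gap is small.

**Weighted sums.** For $\lambda\ge0$, we compute $g(\lambda)=\min_x\,[T(x)+\lambda E(x)]$ as a minimum-cost flow. Each job sends one unit to one of its options, at cost $a_o+\lambda e_o$. On each QPU, the options form a chain to a sink, ordered by times $t_1\ge\dots\ge t_h$, with $t_{h+1}=0$. Sending $n$ units over the $i$-th arc costs $(t_i-t_{i+1})\,n(n+1)/2$.

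By (1), the flow cost is $T+\lambda E$. The arc costs are convex, so $N$ shortest-path augmentations find an optimum [17, Ch. 14], in $O(NM\log M)$ operations.

**Finding the multiplier.** If the minimizer found for $\lambda=0$ has $E\le B$, return it as $x=x^-$. Otherwise, note that a minimizer for $\lambda=U+1$ has the least possible error. Bisect $[0,U+1]$, keeping a minimizer $Y$ with $E(Y)>B$ at the left end and a minimizer $X$ with $E(X)\le B$ at the right end.

The breakpoints of $g$ are fractions with denominators at most $U$, so they are at least $U^{-2}$ apart. After $O(\log U)$ steps, the interval contains exactly one breakpoint $\lambda$, and both $X$ and $Y$ are optimal for it. Taking expectations in $T+\lambda E\ge g(\lambda)$ gives

$$\mathrm{OPT}\ge g(\lambda)-\lambda B. \tag{4}$$

If $E(X)=B$, return $x=x^-=X$, which is optimal by (4). From now on, $E(X)<B<E(Y)$.

**A ladder from prices.** Consider the assignment problem with slots $(q,k)$, $1\le k\le N+1$, and costs $c(o,k)=a_o+\lambda e_o+kt_o$. Its optimum is $g(\lambda)$ [6, 7]. Both $X$ and $Y$ attain it when the $k$-th last job on a QPU takes slot $k$.

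By duality, there are numbers $\alpha_j$ and $v_{q,k}\ge0$ with $\alpha_j\le c(o,k)+v_{q(o),k}$ for every option $o$ of job $j$ and every $k$. Equality holds for each pair used by $X$ or $Y$, and $v_{q,k}=0$ if either leaves the slot empty.

For $k\ge1$, put $\delta_{q,k}=v_{q,k}-v_{q,k+1}$, extending $v$ by zero. Compare a used pair $(o,k)$ with $(o,k+1)$ and, if $k\ge2$, with $(o,k-1)$. This gives $\delta_{q,k}\le t_o\le\delta_{q,k-1}$. In each of $X$ and $Y$, $\delta$ equals $v\ge0$ at the last occupied slot and vanishes beyond it. So $\delta$ is a ladder, and both placements are proper.

For a used pair $(o,k)$ of job $j$ on QPU $q$, the coefficient of $o$ in $\Lambda+\lambda E$ is

$$a_o+\lambda e_o+t_o+\sum_{l\ge1}\min(t_o,\delta_{q,l})=c(o,k)+v_{q,k}=\alpha_j .$$

Switching therefore leaves $\Lambda+\lambda E$ unchanged, and every mixture $z$ of $X$ and $Y$ satisfies

$$T(z)+\lambda E(z)=g(\lambda)+\operatorname{gap}(z). \tag{5}$$

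**Lemma 6.** *Each component has a starting job such that switching in cyclic order keeps the gap at most $\tau$.*

*Proof.* On a path, start at $j_1$. There is never a hole, so only one QPU contributes to the gap, and it contributes at most $\tau$.

On a cycle, let $k_q$ be the highest slot that the cycle uses on each visited QPU $q$. Define

$$A_q=\{u\in[0,\delta_{q,k_q}):\ \text{slot }m_q(u)+1\text{ of }q\text{ holds no job longer than }u\}.$$

For $u<\delta_{q,k_q}$ we have $m_q(u)\ge k_q$. The slot in this definition is thus off the cycle, and $A_q$ stays fixed during the walk.

Choose a visited QPU $q^*$ for which the length $|A_{q^*}|$ is least, and start with the job that leaves $(q^*,k_{q^*})$. Only this slot can be a hole. By (3), $n_q(u)=m_q(u)-1$ requires $q=q^*$ and $u\in A_{q^*}$.

The value $m_q(u)+2$ occurs only on the visited QPU $q'$ that holds the double. By (3), it cannot occur for $u\in A_{q'}$. The gap is therefore at most $|A_{q^*}|+\tau-|A_{q'}|\le\tau$. ∎

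**Selection.** Switch whole components until the next one would bring the error to at least $B$. The current placement is proper. In that next component, try every starting job, and stop each walk at its first schedule with $E\ge B$. Return the stopping schedule with least $T$ as $x$, and its predecessor as $x^-$.

This takes $O(N^2\log N)$ operations and does not require computing the prices. We have $E(x^-)<B\le E(x)\le B+\Delta$. Lemma 6, (5) and (4) give $T(x)\le g(\lambda)-\lambda B+\tau\le\mathrm{OPT}+\tau$. This proves Theorem 2. ∎

## 7 Qadenza with Hard Fidelity Targets

The schedule $x^-$ meets the budget, but its one changed job may be expensive. We prove Theorem 3 by fixing the large options in advance, adapting the representative sets of Doron-Arad et al. [12].

**Marginal costs.** Call $s_o=a_o+t_o$ the *size* of $o$. By (1), adding $o$ to a partial schedule $z$ raises $T$ by exactly $s_o+h^z_{q(o)}(t_o)$, where $h_q^z(t)=\int_0^t n_q^z(u)\,du$. Since $\int (n_q^z)^2\le2T(z)$, the Cauchy–Schwarz inequality gives the second of the bounds

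$$h_q^z(t)\le L_q(z),\qquad h_q^z(t')-h_q^z(t)\le\sqrt{2(t'-t)\,T(z)}\quad(t'\ge t). \tag{6}$$

**Option pre-processing.** Put $\gamma=1/\lceil16/\varepsilon\rceil$, $\eta=\gamma^6$ and $D=4/\eta+1$. By trying $O(\log U)$ powers of two, we may assume that we know $Z$ with $T^*\le Z\le2T^*$. Discard all options of size above $Z$.

An option is *large* if $s_o>\gamma^2Z$, and *tiny* if $s_o\le\eta Z$. A job is *rigid* if it has no tiny option. An optimal schedule has at most $\gamma^{-2}$ large options. Likewise, there are at most $1/\eta$ rigid jobs, and we skip any $Z$ with more.

Let $\mu_j$ be the least error among the tiny options of $j$, or 0 if $j$ is rigid. A large option $o$ of $j$ has *key* $e_o-\mu_j$ and *class* $(\lceil a_o/(\eta Z)\rceil,\lceil t_o/(\eta Z)\rceil)$.

**Representative options.** For each class, form a bipartite graph of jobs and QPUs. Its edge $(j,q)$ is a least-error option of that class for this pair, if one exists. Add the following to a set $R$:

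1. A greedy matching. Scan the edges of non-rigid jobs by nondecreasing key, take each edge disjoint from those already taken, and stop at $D$ edges. *Mark* their endpoints and all rigid jobs.
2. For each marked job, its $D$ edges of least key.
3. For each marked QPU, its $D$ edges of least key to non-rigid jobs.

Where fewer than $D$ edges exist, take all of them. There are $O(\eta^{-2})$ classes, so $|R|=O(\eta^{-4})$.

**Lemma 7.** *Some schedule $\hat x$ with $E(\hat x)\le B$ and $T(\hat x)\le T^*+5\gamma Z$ has at most $\gamma^{-2}$ large options, all in $R$.*

*Proof.* Let $x$ be a schedule with $T(x)\le2Z$ that uses a large option $o\notin R$ for job $j$ on QPU $q$. Call a job *busy* if its option in $x$ is not tiny, and a QPU *busy* if its load exceeds $\eta Z$. At most $2/\eta$ jobs and $2/\eta$ QPUs are busy, which is fewer than $D$ in total.

We find $o'\in R$, of the same class as $o$ and with no greater key, whose job is $j$ or not busy and whose QPU is $q$ or not busy. Let $\bar o$ be the edge $(j,q)$ of this class. Its key is at most that of $o$.

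- If $\bar o\in R$, take $o'=\bar o$.
- Otherwise, if $j$ is marked, rule 2 supplies $D$ edges of no greater key on distinct QPUs. One of these QPUs is not busy.
- Otherwise $j$ is not rigid. If $q$ is marked, rule 3 supplies $D$ edges of no greater key with distinct jobs. One of these jobs is not busy.
- If neither is marked, the greedy scan stopped before reaching $\bar o$. One of its $D$ disjoint edges has no busy endpoint.

Let $j'$ be the job of $o'$. Remove $o$, and if $j'\ne j$, also remove the tiny option that $j'$ uses. Call the result $z$ and add $o'$. If $j'\ne j$, then $j$ is not rigid, and we give it a tiny option of error $\mu_j$. The total error changes by at most $\operatorname{key}(o')-\operatorname{key}(o)\le0$.

To bound the time, compare adding $o'$ to $z$ with adding $o$, noting that $T(z\cup\{o\})\le T(x)$. The size grows by at most $2\eta Z$. By (6), the $h$-term grows by at most $\sqrt{2\eta Z\cdot2Z}=2\gamma^3Z$ if the QPU is $q$, and by at most $\eta Z$ if the QPU is not busy. The total is now at most $3Z$, so the tiny option adds at most $\eta Z+\sqrt6\,\gamma^3Z$. Altogether, $T$ grows by at most $(3\gamma^3+2+\sqrt6)\gamma^3Z\le5\gamma^3Z$.

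This exchange preserves the number of large options and reduces the number outside $R$ by one. Starting from an optimal schedule, at most $\gamma^{-2}$ exchanges are needed, and $T\le T^*+5\gamma Z\le2Z$ holds throughout. ∎

**Enumeration.** Try every $S\subseteq R$ consisting of at most $\gamma^{-2}$ options of distinct jobs. Restrict the other jobs to options that are not large, and raise each of their delays $a_o$ by $h^S_{q(o)}(t_o)$. The objective of this residual instance is exactly $T(S\cup z)-T(S)$. If it is feasible with budget $B-E(S)$, apply Theorem 2 and record $S\cup x^-$. Return the recorded schedule with least $T$.

Every recorded schedule meets the budget. When $S$ is the set of large options of $\hat x$, Theorem 2 gives $T(S\cup x)\le T(\hat x)+\gamma^2Z\le3Z$. Passing to $x^-$ removes at most one option and adds one that is not large. By (6), this costs at most $\gamma^2Z+\sqrt6\,\gamma Z$. Hence

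$$T(S\cup x^-)\le T^*+(5+2\gamma+\sqrt6)\gamma Z\le T^*+8\gamma Z\le(1+\varepsilon)T^* .$$

For each $Z$, there are at most $(|R|+1)^{1/\gamma^2}=2^{O(\varepsilon^{-2}\log(1/\varepsilon))}$ sets $S$. This proves Theorem 3. ∎

The proof never uses $e_o\le1$, so it covers arbitrary nonnegative assignment costs.

## 8 Evaluation

### 8.1 Evaluation Setup

The evaluation is analytical. Like Qonductor's optimization stage, our theorems concern one cycle and take the estimator's predictions as input. They do not establish optimality across cycles, and we claim no measured improvement over the end-to-end figures in [1].

Our baseline is an idealized Qonductor that finds the exact Pareto front of $(F,E)$ and then orders each QPU's jobs optimally.

### 8.2 Comparison with Qonductor

**RQ1:** *How much can Qadenza lose or gain against existing schedulers?*

Run Theorem 2 with $B$ equal to the error of any competitor's schedule. Qadenza's mean JCT is then at most $\tau/N$ higher, and its mean fidelity is at most $\Delta/N$ lower. At Qonductor's default trigger of 100 jobs, these terms are 1% of the longest execution time and at most 0.01 in fidelity.

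The same holds for a whole front. Let $E_{\min}$ be the least possible error, and run Theorem 2 for $B=E_{\min}+i\Delta/k$, $0\le i\le kN$. Every schedule has error at most $E_{\min}+N\Delta$, so some output matches it within $\tau/N$ in mean JCT and $(1+1/k)\Delta/N$ in mean fidelity. Qonductor's selection stage can use this front unchanged.

The possible gain, in contrast, grows with $N$.

**Proposition 8.** *There are two-QPU instances on which the baseline's mean JCT exceeds Qadenza's by a factor of more than $(N-1)/12$, at equal fidelity.*

*Proof.* Let $K=N-1$, with zero delays and equal errors. One job has time $K^2$ and fits only QPU 1. The other $K$ jobs take time 1 on QPU 1 and $K/2$ on QPU 2.

Moving a short job to QPU 2 lowers the first QPU's term of $F$ by more than $K^2$. It raises the second term by at most $(2K-1)K/2<K^2$. So the only Pareto-optimal assignment puts all short jobs on QPU 2, and it has $T>K^3/4$.

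Putting every job on QPU 1 gives $T=K(K+1)/2+K+K^2\le3K^2$. The algorithm of §6.2 returns an exact minimizer of $T$ at $\lambda=0$. ∎

The effect does not require unequal speeds. Take eight idle QPUs of equal speed, 93 unit jobs whose fidelity is the same everywhere, and seven jobs of time 186. Let the $i$-th long job reach its best fidelity only on QPU $i$.

At maximum fidelity, moving a unit job to QPU 8 lowers one term of $F$ by at least 188 and raises another by at most 185. The baseline therefore puts all unit jobs there and obtains $T=5673$. Distributing them as $(11,11,11,11,12,12,12,13)$ gives $T=1971$, which is 65% lower. Qadenza is exact at this budget, because $E(X)=B$. This instance is constructed and does not represent a measured workload.

**RQ1 takeaway.** Qadenza is never more than one job's time and error behind any scheduler, and it can be a factor $\Omega(N)$ ahead of the idealized Qonductor.

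### 8.3 Tightness

**RQ2:** *Can the additive terms be improved?*

**Proposition 9.** *In Theorem 2, neither $\tau$ nor $\Delta$ can be multiplied by a constant below 1, regardless of running time. This remains true if the other term is multiplied by an arbitrary constant $C$.*

*Proof.* For $\tau$, arrange $N$ idle QPUs in a ring. Job $j$ runs on QPU $j$ with $(t,e)=(1,1)$, or is shifted to QPU $j+1$ with $(t,e)=(1+2/N,0)$. Let $B=N/2$. Shifting all jobs or none, each with probability $1/2$, shows that $\mathrm{OPT}\le N+1$.

For large $N$, a schedule with $E\le B+C$ shifts $k\ge N/2-C>0$ jobs. If $k=N$, then $T=N+2$. Otherwise two jobs share a QPU, so $T\ge N+2k/N+1$. In both cases $T-\mathrm{OPT}\ge1-2C/N=(1-o(1))\tau$.

For $\Delta$, take one job with options $(a,t,e)=(W,1,0)$ and $(0,1,1)$, and let $0<B<1$. Then $\mathrm{OPT}=1+(1-B)W$. If $W>C/B$, only the second option has $T\le\mathrm{OPT}+C\tau$. It exceeds the budget by $1-B$, which tends to $\Delta$ as $B\to0$. ∎

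**RQ2 takeaway.** Theorem 2 is optimal against the benchmark OPT. The JCT term of Theorem 1 is optimal within a factor of two, and we leave that factor open.

### 8.4 Scalability

**RQ3:** *Could another solver make Qonductor's formulation tractable?*

**Proposition 10.** *For every fixed $0<\varepsilon<1$, it is NP-hard to approximate $\min F$ within $N^{1-\varepsilon}$ when $Q$ is part of the input. This holds with zero backlogs and equal fidelities.*

*Proof.* We reduce from monotone 3SAT, in which each clause has only positive or only negative literals. This problem is NP-complete [18]. For a formula with $\ell$ clauses, let $K=(2\ell)^{\lceil3/\varepsilon\rceil}$ and create one QPU per variable.

Each positive clause gives $K$ short jobs, with time 1 on its variables' QPUs. Each negative clause gives one long job, with time $K^2$ on its variables' QPUs. All other times are $K^3$. Thus $N\le\ell K$.

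If the formula is satisfiable, put each short job on a true variable of its clause and each long job on a false one. Then $F\le(\ell K)^2+\ell^2K^2=2\ell^2K^2$.

Conversely, suppose $F<K^3$. Then every job is on a variable of its own clause. Set a variable to false exactly when it hosts a long job, which satisfies all negative clauses. If a positive clause were unsatisfied, each of its $K$ jobs would be charged at least $K^2$, contradicting $F<K^3$.

Finally, $N^{1-\varepsilon}\cdot2\ell^2K^2\le2\ell^3K^{3-\varepsilon}<K^3$, so such an approximation would decide satisfiability. ∎

**RQ3 takeaway.** The surrogate is much harder to approximate than the JCT it stands for. For the JCT itself, Theorem 2 runs in time nearly linear in the number of options for a given batch size.

## 9 Related Work

**Quantum job scheduling.** Our cycle model and our JCT and fidelity goals come from Qonductor [1]. QCOEM [2] adds load imbalance and uses NSGA-II and NSGA-III, noting that weighted sums miss non-convex parts of a front. Qurator [3], Fulginiti et al. [4] and Appel [5] improve estimation and device selection. These systems are evaluated empirically, and their estimators could supply Qadenza's inputs.

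**Completion time with a second objective.** Horn [6] and Bruno et al. [7] reduce total completion time to assignment. Fakcharoenphol et al. [19] solve that problem within essentially the time of our flow step. Leung et al. [16] minimize assignment cost as a secondary objective. Shmoys and Tardos [8] combine a makespan guarantee with either cost or mean completion time, and Kumar et al. [20] obtain constant factors for several objectives. Theorem 1 controls completion time, cost and loads together, with additive losses.

For total completion time under a hard cost budget, a December 2026 account [15] lists only a heuristic and NP-hardness, even for identical machines with costs proportional to processing time. Theorem 3 includes that case.

**Budgeted matching.** Berger et al. [9] patch two matchings with the gasoline argument. Grandoni and Zenklusen [10] extend this to two budgets, and Doron-Arad et al. [12] obtain an EPTAS through representative sets. These methods may leave vertices unmatched, which here would drop jobs. Gupta et al. [11] allow one doubly occupied slot in a budgeted makespan problem.

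The usual patching loss is measured in edge weights, which in the reduction of [6, 7] can reach $N\tau$ plus a backlog. Our new steps are the ladder analysis, which reduces the loss to $2\tau$ or $\tau$, and the exchange of Lemma 7, which keeps every job scheduled.

**Approximate Pareto fronts.** Papadimitriou and Yannakakis [13] give a randomized fully polynomial scheme for matching with a fixed number of objectives, relaxing each by $1+\varepsilon$. It applies to $(T,E)$, and for small enough $\varepsilon$ it is more accurate against deterministic schedules than Theorem 2. However, it relies on pseudo-polynomial exact matching, so it enforces a hard budget only for polynomially bounded costs. It also does not cover a growing number of load constraints. The deterministic bipartite exact-matching algorithm announced by Du [14] would remove the randomness but leave both restrictions.

## 10 Conclusion

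Qadenza replaces heuristic search in quantum cloud scheduling with worst-case guarantees for each cycle. **First,** it approaches the optimal tradeoff between JCT, fidelity and load with total losses independent of the system size (§6.1). **Second,** its losses in JCT and fidelity alone are the smallest possible (§6.2, §8.3). **Third,** it meets hard fidelity targets with JCT arbitrarily close to optimal (§7). Guarantees across cycles and measurements on real workloads remain open.
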